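\documentclass[11pt]{article}
\usepackage[left=3.5cm,right=3.5cm,top=3cm,bottom=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,enumerate,mathrsfs}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\newtheorem{assumption}[definition]{Assumption}
\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\ve}{\varepsilon}
\newcommand{\bmz}{\bm{\zeta}}
\newcommand{\bme}{\bm{\eta}}
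\newcommand{\Hol}{\textnormal{H\"ol}}
\newcommand{\ver}[1]{{\left\vert\kern-0.25ex\left\vert\kern-0.25ex\left\vert #1 \right\vert\kern-0.25ex\right\vert\kern-0.25ex\right\vert}}

\begin{document}

\title{Pathwise Stochastic Control via a Single A Priori Estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Allan and Cohen that the value function of a regularised pathwise control problem, with control in the coefficient of the noise, solves a rough Hamilton--Jacobi--Bellman equation and depends continuously on the driving rough path. The proof uses one elementary estimate twice. Applied to a trajectory, it shows that the problem is nondegenerate. Applied to a trajectory together with its normalised difference from a second one, it gives Lipschitz dependence on the noise. We work under the original hypotheses and assume no result from rough path theory.
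\end{abstract}

\section{Introduction}

In pathwise stochastic control, as studied by Lions and Souganidis \cite{LS}, a realisation of the noise is fixed before the optimization takes place. Diehl, Friz and Gassiat \cite{DFG} modelled this realisation as a rough path $\bmz$ in the sense of Lyons \cite{Lyons}, which leads to dynamics of the form
$$\rd X_s = b(X_s,\gamma_s)\,\rd s + \lambda(X_s,\gamma_s)\,\rd\bmz_s.$$
For $\lambda$ independent of the control $\gamma$, they showed that the value function solves a rough Hamilton--Jacobi--Bellman (HJB) equation. They also observed that the problem typically degenerates otherwise, since a rapidly oscillating control can profit without bound from the infinite variation of the noise. Allan and Cohen \cite{AC} removed this degeneracy by charging for the derivative of $\gamma$. Their main theorem \cite[Theorem~3.14]{AC} states that the resulting value function solves a rough HJB equation and is locally uniformly continuous in $\bmz$.

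Most of the work behind that theorem concerns the state equation, and falls into three parts. Solutions are constructed by a contraction in a space of controlled paths \cite[Theorem~2.5]{AC}. Their size is bounded through a quadratic inequality and a continuity argument \cite[Proposition~2.4]{AC}. Finally, two solutions are compared in controlled path norms \cite[Proposition~2.6]{AC}. The first and third parts rest in turn on integration and composition estimates of Friz and Zhang \cite{FZ}.

The same scheme is followed by Mavroforas and Dooley \cite{MD}, and Cass, Crisan and Iannucci \cite{CCI} extend the controlled path approach to rougher signals and fractional controls. Friz, L\^e and Zhang \cite{FLZ} obtain rough stability of HJB equations from the theory of rough stochastic differential equations, for a rough coefficient which is not controlled. One may also lift a finite variation path jointly with $\bmz$ and invoke the general theory in Friz and Victoir \cite{FV}, as is done for a priori bounds in the appendix of \cite{FSZZ}. The existence, growth and stability arguments are then delegated to that theory.

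Our purpose is to show that all three parts follow from one short estimate, Lemma~\ref{lem:main} below. There are two observations. First, if $\gamma$ is regarded as a drift, the a priori estimate can be arranged to be \emph{linear}, so that it closes at once on intervals which do not depend on $\gamma$. Second, stability is a special case of this same estimate. The mechanism can already be seen for ordinary differential equations.

\begin{example}\label{ex:ode}
Let $y$ and $\tilde y$ be distinct solutions of $\dot y = F(y)$ on $[0,\frac12]$, where $F$ is $1$-Lipschitz, and let $\ve = \|\tilde y - y\|_\infty$. The path $(\tilde y - y)/\ve$ has speed at most $1$, so it moves by at most $\frac12$. Hence $\ve \leq |\tilde y_0 - y_0| + \ve/2$, that is, $\ve \leq 2|\tilde y_0 - y_0|$. A bound on how far one path can move has become a bound on the distance between two.
\end{example}

The ingredients have well-known antecedents. We use Young's point removal argument \cite{Young}, the local expansions of Davie \cite{Davie} and Gubinelli \cite{Gub}, and a bare version of the rough drivers of Bailleul and Riedel \cite{BR}. A priori estimates which are linear in a finite variation drift are used for reflected equations by Deya, Gubinelli, Hofmanov\'a and Tindel \cite{DGHTa}; for the avoidance of quadratic remainder terms, compare also Friz, Hocquet and L\^e \cite{FHL}. Doubling the variables and blowing up the diagonal is a device from the theory of rough PDEs; see Bailleul and Gubinelli \cite{BG} and \cite{DGHTb}. Here we apply it to trajectories with two different driving signals, taking as the scale the very distance which is to be estimated. As a result we need no fixed point argument in a space of controlled paths, and no estimates for differences of remainders or of Gubinelli derivatives.

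Section~\ref{sec:rough} contains all of the rough analysis. In Section~\ref{sec:control} we recall the control problem and prove the theorem of Allan and Cohen, stated here as Theorem~\ref{thm:main}. Beyond calculus and ordinary differential equations, we quote only the result of Bardi and Da Lio \cite{BDL} on the classical HJB equation with smooth noise, on which the definition of solution in \cite{AC} is itself based. We do not revisit the application to filtering in \cite[Section~4]{AC}.

\section{Rough path estimates}\label{sec:rough}

\subsection{Notation}

We fix $T > 0$ and $p \in [2,3)$. The letter $I$ denotes a closed subinterval of $[0,T]$, and $\Delta_I := \{(s,t) \in I^2 : s \leq t\}$. For a function $R$ on $\Delta_I$ and $q \geq 1$ we set
$$\|R\|_{q;I} := \bigg(\sup_{\cP}\sum_{[s,t] \in \cP}|R_{s,t}|^q\bigg)^{1/q},$$
where $\cP$ runs over the partitions of $I$. This satisfies the triangle inequality, and $\|R\|_{q;I} \leq \|R\|_{1;I}$. For a path $Y$ it is applied to the increments $Y_{s,t} := Y_t - Y_s$, while $\|Y\|_{\infty;I} := \sup_{s \in I}|Y_s|$. We omit $I$ when it is the whole domain. A function is in $C^j_b$ if it is bounded and has bounded continuous derivatives up to order $j$.

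For a pair $\bmz = (\zeta,\zeta^{(2)})$, with $\zeta \colon [0,T] \to \R^d$ and $\zeta^{(2)} \colon \Delta_{[0,T]} \to \R^d \otimes \R^d$, let
$$\ver{\bmz}_{\Hol} := \sup_{s<t}\frac{|\zeta_{s,t}|}{(t-s)^{1/p}} + \sup_{s<t}\frac{|\zeta^{(2)}_{s,t}|}{(t-s)^{2/p}}, \qquad \ver{\bmz}_p := \|\zeta\|_p + \|\zeta^{(2)}\|_{p/2}.$$
Then $\ver{\bmz}_p \leq (1+T)\ver{\bmz}_{\Hol}$. The two rough path metrics are $\varrho_{\Hol}(\bme,\bmz) := \ver{\bme - \bmz}_{\Hol}$ and $\varrho_p(\bme,\bmz) := \ver{\bme - \bmz}_p$, where linear operations on pairs are componentwise. The space $\sC^p$ of rough paths consists of the pairs with $\ver{\bmz}_{\Hol} < \infty$ which satisfy Chen's relation
$$\zeta^{(2)}_{s,t} = \zeta^{(2)}_{s,r} + \zeta^{(2)}_{r,t} + \zeta_{s,r} \otimes \zeta_{r,t}, \qquad s \leq r \leq t.$$
A smooth path $\eta$ has the canonical lift $\bme$ with $\eta^{(2)}_{s,t} = \int_s^t\eta_{s,r} \otimes \rd\eta_r$. The $\varrho_{\Hol}$-closure of these lifts is the space $\sC^{0,p}_g$ of geometric rough paths.

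We call $\omega \colon \Delta_I \to [0,\infty)$ a \emph{gauge} if $\omega(s,r) + \omega(r,t) \leq \omega(s,t)$ for $s \leq r \leq t$, and we write $\omega([s,t]) = \omega(s,t)$. A gauge increases with the interval, and satisfies $\|\omega^{1/q}\|_{q;I} \leq \omega(I)^{1/q}$. If $\omega$ and $\nu$ are gauges then so are $\omega + \nu$ and, by H\"older's inequality, $\omega^{1/3}\nu^{2/3}$. When finite, $\|R\|_{q;[s,t]}^q$ is a gauge. In particular, any pair with $\ver{\bmz}_{\Hol} < \infty$, whether or not it satisfies Chen's relation, defines the gauge
\begin{equation}\label{eq:gauge}
\omega_{\bmz}(s,t) := \|\zeta\|_{p;[s,t]}^p + \|\zeta^{(2)}\|_{p/2;[s,t]}^{p/2} \leq \big(\ver{\bmz}_{\Hol}^p + \ver{\bmz}_{\Hol}^{p/2}\big)(t-s).
\end{equation}
Finally, we fix the constants
$$c := \sum_{j \geq 1}(2/j)^{3/p}, \qquad \kappa := (8c)^{-p}, \qquad \text{so that} \quad \kappa \leq \kappa^{1/p} \leq \tfrac{1}{16}.$$

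The following two facts are standard.

\begin{lemma}\label{lem:gauge}
Let $\omega$ be a gauge on $I$.
\begin{enumerate}[(i)]
\item If $\omega(s,t) = O(t-s)$, then $I$ has a partition into at most $1 + 2\omega(I)/\kappa$ intervals, on each of which $\omega \leq \kappa$.
\item If $|\Xi_{s,r} + \Xi_{r,t} - \Xi_{s,t}| \leq \omega(s,t)^{3/p}$ for all $s \leq r \leq t$ in $I$, then every partition $\cP$ of $[s,t] \subseteq I$ satisfies $|\sum_{[r,r'] \in \cP}\Xi_{r,r'} - \Xi_{s,t}| \leq c\,\omega(s,t)^{3/p}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Among the partitions with $\omega \leq \kappa$ on each interval, take one with the least number $N$ of intervals. Then $\omega > \kappa$ on the union of any two neighbours, so $\lfloor N/2 \rfloor\kappa \leq \omega(I)$.

(ii) If $\cP$ is $s = r_0 < \dots < r_{j+1} = t$ with $j \geq 1$, then $\sum_{i=1}^j\omega(r_{i-1},r_{i+1}) \leq 2\omega(s,t)$. Deleting a suitable interior point therefore changes the sum over $\cP$ by at most $(2\omega(s,t)/j)^{3/p}$. Repeat this until no interior point is left.
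\end{proof}

\subsection{The a priori estimate}

In order to treat two driving signals at once, we absorb the signal into the vector fields.

\begin{definition}\label{def:driver}
A \emph{driver} on $I$ is a family of maps $A_{s,t} \in C^2(\R^n;\R^n)$ and $B_{s,t} \in C^1(\R^n;\R^n)$, indexed by $\Delta_I$, such that for $s \leq r \leq t$ we have, pointwise,
\begin{equation}\label{eq:chen}
A_{s,t} = A_{s,r} + A_{r,t}, \qquad B_{s,t} = B_{s,r} + B_{r,t} + (DA_{r,t})A_{s,r}.
\end{equation}
Given a continuous path $Y \colon I \to \R^n$, we write
$$R_{s,t} := Y_{s,t} - A_{s,t}(Y_s), \qquad \Xi_{s,t} := A_{s,t}(Y_s) + B_{s,t}(Y_s).$$
For a Lipschitz path $\alpha$, we say that $Y$ is \emph{driven by $(A,B)$ with drift $\alpha$} if $\|R\|_{p/2;I} < \infty$ and
\begin{equation}\label{eq:driven}
Y_{s,t} = \alpha_{s,t} + \lim_{|\cP| \to 0}\sum_{[r,r'] \in \cP}\Xi_{r,r'} \qquad \text{for all } (s,t) \in \Delta_I,
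\end{equation}
where $\cP$ runs over the partitions of $[s,t]$.
\end{definition}

Two operations visibly preserve this definition. If $Y$ and $\tilde Y$ are driven paths, then so is $(Y,\tilde Y)$, with drift $(\alpha,\tilde\alpha)$ and with the two drivers acting on separate coordinates. If $\Lambda$ is an invertible linear map, then $\Lambda Y$ is driven by $(\Lambda \circ A \circ \Lambda^{-1},\Lambda \circ B \circ \Lambda^{-1})$ with drift $\Lambda\alpha$.

\begin{lemma}\label{lem:main}
Let $Y$ be driven on $I$ by $(A,B)$ with drift $\alpha$, and let $\cO$ be a convex set containing the closed unit ball about every $Y_s$, $s \in I$. Suppose that $\omega$ is a gauge such that $\omega(I) \leq \kappa$ and, on $\cO$,
\begin{equation}\label{eq:bounds}
|A_{s,t}|,\ |DA_{s,t}|,\ |D^2A_{s,t}| \leq \omega(s,t)^{1/p}, \qquad |B_{s,t}|,\ |DB_{s,t}| \leq \omega(s,t)^{2/p}.
\end{equation}
Then, for all $(s,t) \in \Delta_I$,
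\begin{align}
|Y_{s,t}| &\leq 2\|\alpha\|_{1;[s,t]} + 4\omega(s,t)^{1/p},\label{eq:increment}\\
|Y_{s,t} - \alpha_{s,t} - \Xi_{s,t}| &\leq 4c\,\omega(s,t)^{1/p}\big(2\|\alpha\|_{1;[s,t]} + 4\omega(s,t)^{2/p}\big).\label{eq:euler}
\end{align}
\end{lemma}

\begin{proof}
Introduce the gauge $\nu(s,t) := \|R\|_{p/2;[s,t]}^{p/2} + \omega(s,t)$. Gauges without arguments are evaluated at $(s,t)$. Let $s \leq r \leq t$ and $e := A_{s,r}(Y_s)$, so that $|e| \leq \omega^{1/p} \leq 1$ and $Y_r = Y_s + e + R_{s,r}$. By \eqref{eq:chen},
\begin{align*}
\Xi_{s,r} + \Xi_{r,t} - \Xi_{s,t} = {}&\big[A_{r,t}(Y_r) - A_{r,t}(Y_s + e)\big]\\
&+ \big[A_{r,t}(Y_s + e) - A_{r,t}(Y_s) - DA_{r,t}(Y_s)e\big]\\
&+ \big[B_{r,t}(Y_r) - B_{r,t}(Y_s)\big].
\end{align*}
The points $Y_s$, $Y_s + e$ and $Y_r$ lie in $\cO$, so the three brackets are bounded by $\omega^{1/p}|R_{s,r}|$, by $\omega^{3/p}$ and by $\omega^{2/p}(\omega^{1/p} + |R_{s,r}|)$ respectively. Their sum is at most $4\omega^{1/p}\nu^{2/p} = 4(\omega^{1/3}\nu^{2/3})^{3/p}$. Lemma~\ref{lem:gauge}(ii), applied to $\Xi/4$, and \eqref{eq:driven} now give
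\begin{equation}\label{eq:sewn}
|Y_{s,t} - \alpha_{s,t} - \Xi_{s,t}| \leq 4c\,\omega^{1/p}\nu^{2/p} \leq \tfrac12\nu^{2/p}.
\end{equation}
Hence $|R_{s,t}| \leq |\alpha_{s,t}| + \omega^{2/p} + \frac12\nu^{2/p}$. Taking $\frac p2$-variation norms, and using $\nu^{2/p} \leq \|R\|_{p/2;[s,t]} + \omega^{2/p}$, we find that
$$\|R\|_{p/2;[s,t]} \leq \|\alpha\|_{1;[s,t]} + \tfrac32\omega^{2/p} + \tfrac12\|R\|_{p/2;[s,t]}.$$
The last term is finite, so $\|R\|_{p/2;[s,t]} \leq 2\|\alpha\|_{1;[s,t]} + 3\omega^{2/p}$. This gives \eqref{eq:increment}, since $|Y_{s,t}| \leq \omega^{1/p} + |R_{s,t}|$, and substituting it into \eqref{eq:sewn} gives \eqref{eq:euler}.
\end{proof}

\subsection{The controlled dynamics}

Let $b \colon \R^m \times \R^k \to \R^m$ be bounded and Lipschitz, and let $\lambda$ and $\psi$ be $C^3_b$ functions on $\R^m \times \R^k$, with values in $\cL(\R^d;\R^m)$ and $\cL(\R^d;\R)$ respectively. Given $\bmz \in \sC^p$ and a Lipschitz path $\gamma \colon [t_0,T] \to \R^k$, we consider the system
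\begin{equation}\label{eq:RDE}
\begin{aligned}
\rd X_s &= b(X_s,\gamma_s)\,\rd s + \lambda(X_s,\gamma_s)\,\rd\bmz_s, &\qquad X_{t_0} &= x,\\
\rd Z_s &= \psi(X_s,\gamma_s)\,\rd\bmz_s, & Z_{t_0} &= 0.
\end{aligned}
\end{equation}
We collect the variables into $Y := (X,\gamma,Z)$, with values in $\R^n$ for $n = m + k + 1$. Regard $F := (b,0,0)$ and $V := (\lambda,0,\psi)$ as functions on $\R^n$, write $V_1,\dots,V_d$ for the columns of $V$, and let $W_{ij} := (DV_j)V_i \in C^2_b$. By Chen's relation,
$$A_{s,t} := V\zeta_{s,t} = \sum_iV_i\,\zeta^i_{s,t}, \qquad B_{s,t} := W\zeta^{(2)}_{s,t} = \sum_{i,j}W_{ij}\,\zeta^{(2),ij}_{s,t}$$
is a driver. We call $Y$ a \emph{solution} of \eqref{eq:RDE} if it starts at $(x,\gamma_{t_0},0)$ and is driven by $(A,B)$ with the drift
$$\alpha_s := \int_{t_0}^sF(Y_r)\,\rd r + (0,\gamma_s,0).$$
This is the usual notion of solution; see Remark~\ref{rem:same}. All constants below are independent of $t_0$ and $x$.

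\begin{proposition}\label{prop:growth}
If $\ver{\bmz}_p \leq L$, then every solution of \eqref{eq:RDE} satisfies
$$\|Y - Y_{t_0}\|_\infty \leq C\big(1 + \|\gamma\|_1\big),$$
with $C = C(b,\lambda,\psi,p,T,L)$.
\end{proposition}

\begin{proof}
The bounds \eqref{eq:bounds} hold on $\cO = \R^n$ with $\omega = C_0\omega_{\bmz}$, for some $C_0 = C_0(\lambda,\psi,p)$. By Lemma~\ref{lem:gauge}(i), we can divide $[t_0,T]$ into $N \leq 1 + 2C_0(L^p + L^{p/2})/\kappa$ intervals on which Lemma~\ref{lem:main} applies. Summing \eqref{eq:increment} over them gives $\|Y - Y_{t_0}\|_\infty \leq 2(T\|b\|_\infty + \|\gamma\|_1) + 4N$.
\end{proof}

We now apply Lemma~\ref{lem:main} a second time, in the manner of Example~\ref{ex:ode}.

\begin{proposition}\label{prop:stability}
Let $Y$ and $\tilde Y$ solve \eqref{eq:RDE} for the rough paths $\bmz$ and $\bme$ respectively, with the same $t_0$, $x$ and $\gamma$. If $\ver{\bmz}_p,\ver{\bme}_p \leq L$ and $\|\gamma\|_1 \leq M$, then
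$$\|\tilde Y - Y\|_\infty \leq C\varrho_p(\bme,\bmz),$$
with $C = C(b,\lambda,\psi,p,T,L,M)$.
\end{proposition}

\begin{proof}
In this proof a constant is a quantity depending only on the parameters just listed. Fix $\ve_0$ with $\varrho_p(\bme,\bmz) < \ve_0 \leq 2L + 1$. For an interval $I \subseteq [t_0,T]$, let
$$\ve := \ve_0 + \|\tilde Y - Y\|_{\infty;I}, \qquad Q := (\tilde Y - Y)/\ve.$$
Then $|Q| \leq 1$ on $I$, and $\ve$ is bounded by a constant by Proposition~\ref{prop:growth}.

The path $(Y,Q)$ is an invertible linear image of $(Y,\tilde Y)$, so it is a driven path. At the point $(y,z)$, the first components of its driver are $V(y)\zeta_{s,t}$ and $W(y)\zeta^{(2)}_{s,t}$, and the second components are
$$V^\ve(y,z)\,\eta_{s,t} + V(y)\,\frac{\eta_{s,t} - \zeta_{s,t}}{\ve} \qquad \text{and} \qquad W^\ve(y,z)\,\eta^{(2)}_{s,t} + W(y)\,\frac{\eta^{(2)}_{s,t} - \zeta^{(2)}_{s,t}}{\ve},$$
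where, for $\phi = V$ or $\phi = W$,
$$\phi^\ve(y,z) := \frac{\phi(y + \ve z) - \phi(y)}{\ve} = \int_0^1D\phi(y + \theta\ve z)z\,\rd\theta.$$
Recall that $V \in C^3_b$ and $W \in C^2_b$. The integral formula shows that, on the convex set $\cO := \R^n \times \{|z| \leq 2\}$, the functions $V^\ve$, $DV^\ve$, $D^2V^\ve$, $W^\ve$ and $DW^\ve$ are bounded by a constant, however small $\ve$ may be.

The drift of $(Y,Q)$ has first component $\alpha$. In its second component $\gamma$ cancels, leaving $\ve^{-1}\int_{t_0}^\cdot(F(\tilde Y_r) - F(Y_r))\,\rd r$, whose speed on $I$ is at most the Lipschitz constant of $F$. Since $\ve \geq \ve_0$, there is therefore a constant $C_1$ such that the gauge
$$\omega(s,t) := C_1\big(\omega_{\bmz} + \omega_{\bme} + \omega_{(\bme - \bmz)/\ve_0}\big)(s,t) + C_1(t-s) + \|\gamma\|_{1;[s,t]}$$
bounds the driver of $(Y,Q)$ on $\cO$ as in \eqref{eq:bounds}, and also bounds the $1$-variation of its drift on each $[s,t] \subseteq I$. If $\omega(I) \leq \kappa$, then \eqref{eq:increment} gives
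\begin{equation}\label{eq:half}
|Q_{s,t}| \leq 2\kappa + 4\kappa^{1/p} \leq \tfrac12 \qquad \text{for all } (s,t) \in \Delta_I.
\end{equation}

The gauge $\omega$ does not depend on $I$, and it is $O(t-s)$ by \eqref{eq:gauge}. Moreover $\omega(t_0,T)$ is bounded by a constant, because $\ver{(\bme - \bmz)/\ve_0}_p \leq 1$. Lemma~\ref{lem:gauge}(i) thus provides a partition $t_0 < \dots < t_N = T$ with $\omega(t_{i-1},t_i) \leq \kappa$, where $N$ is at most a constant $N_0$. Let $\ve_i$ be the value of $\ve$ for $I = [t_{i-1},t_i]$. By \eqref{eq:half},
$$\ve_i \leq \ve_0 + |\tilde Y_{t_{i-1}} - Y_{t_{i-1}}| + \tfrac12\ve_i \leq \ve_{i-1} + \tfrac12\ve_i, \qquad i = 1,\dots,N,$$
where for $i = 1$ we used $\tilde Y_{t_0} = Y_{t_0}$. Hence $\ve_i \leq 2\ve_{i-1}$, and so $\|\tilde Y - Y\|_\infty \leq 2^{N_0}\ve_0$. It remains to let $\ve_0 \downarrow \varrho_p(\bme,\bmz)$.
\end{proof}

\begin{corollary}\label{cor:wellposed}
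For every $\bmz \in \sC^{0,p}_g$, the system \eqref{eq:RDE} has exactly one solution. For the canonical lift of a smooth path, this is the classical solution.
\end{corollary}

\begin{proof}
Uniqueness is the case $\bme = \bmz$ of Proposition~\ref{prop:stability}. For a smooth path $\eta$, the classical solution is Lipschitz and $\eta^{(2)}_{s,t} = O((t-s)^2)$. Thus $R_{s,t} = O(t-s)$, and the sums in \eqref{eq:driven} converge to the Riemann--Stieltjes integral, so this is a solution in our sense.

In general, take smooth lifts with $\varrho_{\Hol}(\bme^j,\bmz) \to 0$. By Proposition~\ref{prop:stability} their solutions are uniformly Cauchy, with a continuous limit $Y$. By \eqref{eq:gauge} and \eqref{eq:euler}, they satisfy
$$|Y_{s,t} - \alpha_{s,t} - \Xi_{s,t}| \leq C(t-s)^{3/p} \qquad \text{whenever } 0 \leq t - s \leq \tau,$$
with $C$ and $\tau > 0$ independent of $j$. Every term converges, so the same inequality holds for $Y$ and $\bmz$. It implies \eqref{eq:driven}, as $3/p > 1$. It also implies that $R_{s,t} = O((t-s)^{2/p})$, so that $\|R\|_{p/2} < \infty$.
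\end{proof}

\begin{remark}\label{rem:same}
Our conditions on $X$ involve neither $Z$ nor $\psi$. They say that $X_{s,t} - \lambda(X_s,\gamma_s)\zeta_{s,t}$ has finite $\frac p2$-variation, which forces $X$ and $\lambda(X,\gamma)$ to have finite $p$-variation, and that the equation holds with the integral defined as the limit of the sums of
$$\lambda(X_r,\gamma_r)\zeta_{r,r'} + (D_x\lambda\,\lambda)(X_r,\gamma_r)\zeta^{(2)}_{r,r'}.$$
This is exactly the controlled path formulation of \cite[Section~2.3]{AC}. By uniqueness in the case $\psi = 0$, our $X$ is therefore the state process of \cite{AC}. Likewise, $Z$ is the limit of the sums which define the rough integral $\int\psi(X,\gamma)\,\rd\bmz$ there.
\end{remark}

\section{The pathwise control problem}\label{sec:control}

\subsection{Nondegeneracy}

Let $(U,\|\cdot\|_U)$ be a finite dimensional Banach space, and let $\cU$ be the set of bounded measurable maps $u \colon [0,T] \to U$. In addition to $b$, $\lambda$ and $\psi$, we are given functions $h \colon \R^k \times U \to \R^k$, $f \colon \R^m \times \R^k \times U \to \R$ and $g \colon \R^m \times \R^k \to \R$. The following hypotheses are those of \cite[Assumption~3.9]{AC}, and they are in force from now on.

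\begin{assumption}\label{ass}
The data satisfy the following conditions.
\begin{itemize}
\item The drift $b$ is bounded and Lipschitz, and $\lambda,\psi \in C^3_b$.
\item The costs $f(x,a,u)$ and $g(x,a)$ are continuous and bounded below, and have a Lipschitz constant in $(x,a)$ which does not depend on $u$.
\item The function $h(a,u)$ is continuous, has a Lipschitz constant in $a$ which does not depend on $u$, and is bounded on $\R^k \times U_0$ for each bounded set $U_0 \subset U$.
\item There is a $\delta \geq 1$ such that, as $\|u\|_U \to \infty$,
\begin{equation}\label{eq:coercive}
\sup_a\frac{|h(a,u)|}{\|u\|_U^\delta} \longrightarrow 0 \qquad \text{and} \qquad \inf_{x,a}\frac{f(x,a,u)}{\|u\|_U^{2(1+p)\delta}} \longrightarrow \infty.
\end{equation}
\end{itemize}
\end{assumption}

For $(t,x,a) \in [0,T] \times \R^m \times \R^k$ and $u \in \cU$, let $\gamma = \gamma^{t,a,u}$ be the solution on $[t,T]$ of
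$$\rd\gamma_s = h(\gamma_s,u_s)\,\rd s, \qquad \gamma_t = a.$$
This path is Lipschitz and does not depend on the noise. For $\bmz \in \sC^{0,p}_g$, let $(X,\gamma,Z)$ be the solution of \eqref{eq:RDE} with $t_0 = t$, so that $Z_T = \int_t^T\psi(X_s,\gamma_s)\,\rd\bmz_s$. The cost and the value function are
\begin{align*}
J^{\bmz}(t,x,a;u) &:= \int_t^Tf(X_s,\gamma_s,u_s)\,\rd s + Z_T + g(X_T,\gamma_T),\\
v^{\bmz}(t,x,a) &:= \inf_{u \in \cU}J^{\bmz}(t,x,a;u).
\end{align*}

As in \cite[Corollary~3.12]{AC}, comparison with a fixed control allows us to discard those of large variation.

\begin{lemma}\label{lem:restrict}
Let $L > 0$ and let $K \subset \R^m \times \R^k$ be compact. There is an $M$ such that, for all $\bmz \in \sC^{0,p}_g$ with $\ver{\bmz}_p \leq L$ and all $(t,x,a) \in [0,T] \times K$, the value $v^{\bmz}(t,x,a)$ is finite and equals the infimum over those $u$ with $\|\gamma^{t,a,u}\|_1 \leq M$.
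\end{lemma}

\begin{proof}
Let $C$ be the constant of Proposition~\ref{prop:growth}. There is a $C' \geq 0$ such that
\begin{equation}\label{eq:hf}
(C+1)|h| \leq f + C' \qquad \text{on } \R^m \times \R^k \times U.
\end{equation}
Indeed, for large $\|u\|_U$ this follows from \eqref{eq:coercive}, and for the remaining $u$ the function $h$ is bounded and $f$ is bounded below. Integrating \eqref{eq:hf} along a trajectory, and using $|Z_T| \leq C(1 + \|\gamma\|_1)$, we obtain
$$J^{\bmz}(t,x,a;u) \geq \|\gamma^{t,a,u}\|_1 - M_1, \qquad M_1 := C + C'T - \inf g.$$
For the control $u \equiv 0$ we have $\|\gamma\|_1 \leq T\|h(\cdot,0)\|_\infty$. By Proposition~\ref{prop:growth}, the corresponding trajectories started in $K$ stay in a fixed bounded set, so $J^{\bmz}(t,x,a;0) \leq M_2$ for some $M_2$ independent of $t$, $x$, $a$ and $\bmz$. Any control with $\|\gamma^{t,a,u}\|_1 > M := M_1 + M_2$ thus costs more than the zero control.
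\end{proof}

\subsection{Smooth noise}

If $\bme$ is the canonical lift of a smooth path $\eta$ then, by Corollary~\ref{cor:wellposed}, $v^{\bme}$ is the value function of a classical control problem. Its HJB equation is
\begin{equation}\label{eq:smoothHJB}
-\frac{\partial w}{\partial t} - b\cdot\nabla_xw - \inf_{u \in U}\big\{h\cdot\nabla_aw + f\big\} - (\lambda\cdot\nabla_xw + \psi)\dot\eta_t = 0, \qquad w(T,\cdot) = g.
\end{equation}
We quote the following classical result, which plays the same role in \cite[Section~3.4]{AC}. It concerns one fixed smooth path, and we take no estimate from it.

\begin{proposition}[Theorems~2.2 and 3.2 in \cite{BDL}]\label{prop:BDL}
Under Assumption~\ref{ass}, for each smooth $\eta$ the value function of the classical problem is locally Lipschitz and bounded below, and it is the unique viscosity solution of \eqref{eq:smoothHJB} with these properties.
\end{proposition}

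\subsection{The rough HJB equation}

The rough counterpart of \eqref{eq:smoothHJB} is
\begin{equation}\label{eq:roughHJB}
\begin{gathered}
-\rd v - b\cdot\nabla_xv\,\rd t - \inf_{u \in U}\big\{h\cdot\nabla_av + f\big\}\,\rd t - (\lambda\cdot\nabla_xv + \psi)\,\rd\bmz = 0,\\
v(T,\cdot) = g.
\end{gathered}
\end{equation}
We interpret it as in \cite[Definition~3.13]{AC}, which follows Caruana, Friz and Oberhauser \cite{CFO}.

\begin{definition}\label{def:HJB}
Let $\bmz \in \sC^{0,p}_g$. A continuous function $v$ on $[0,T] \times \R^m \times \R^k$ \emph{solves} \eqref{eq:roughHJB} if, for every sequence of smooth paths $\eta^j$ whose canonical lifts satisfy $\varrho_{\Hol}(\bme^j,\bmz) \to 0$, the corresponding viscosity solutions of \eqref{eq:smoothHJB} converge to $v$ locally uniformly.
\end{definition}

As $\bmz$ is geometric, such sequences exist, so there is at most one solution. We can now prove \cite[Theorem~3.14]{AC}.

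\begin{theorem}\label{thm:main}
Let Assumption~\ref{ass} hold. For every $\bmz \in \sC^{0,p}_g$, the value function $v^{\bmz}$ solves \eqref{eq:roughHJB}. For every $L > 0$ and compact $K \subset \R^m \times \R^k$, there is a constant $C$ such that
\begin{equation}\label{eq:lipschitz}
\sup_{[0,T] \times K}\big|v^{\bme} - v^{\bmz}\big| \leq C\varrho_p(\bme,\bmz) \leq C(1+T)\varrho_{\Hol}(\bme,\bmz)
\end{equation}
for all $\bme,\bmz \in \sC^{0,p}_g$ with $\ver{\bme}_p,\ver{\bmz}_p \leq L$. In particular, for either of the two metrics, $\bmz \mapsto v^{\bmz}(t,x,a)$ is uniformly continuous on bounded sets, locally uniformly in $(t,x,a)$.
\end{theorem}

\begin{proof}
Take $M$ from Lemma~\ref{lem:restrict}, and fix $(t,x,a) \in [0,T] \times K$. Both values are finite infima over the same set of controls, namely those with $\|\gamma^{t,a,u}\|_1 \leq M$. For such a control, let $Y$ and $\tilde Y$ be the solutions of \eqref{eq:RDE} for $\bmz$ and $\bme$. If $\ell$ is a Lipschitz constant in $x$ for both $f$ and $g$, then Proposition~\ref{prop:stability} gives
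$$\big|J^{\bme}(t,x,a;u) - J^{\bmz}(t,x,a;u)\big| \leq (\ell T + 1 + \ell)\|\tilde Y - Y\|_\infty \leq C\varrho_p(\bme,\bmz).$$
Taking infima over $u$ proves \eqref{eq:lipschitz}.

Now let $\bme^j$ be smooth lifts with $\varrho_{\Hol}(\bme^j,\bmz) \to 0$. Their norms $\ver{\bme^j}_p$ are bounded, so $v^{\bme^j} \to v^{\bmz}$ locally uniformly by \eqref{eq:lipschitz}. By Proposition~\ref{prop:BDL}, the functions $v^{\bme^j}$ are continuous and are the viscosity solutions which appear in Definition~\ref{def:HJB}. Hence $v^{\bmz}$ is continuous and solves \eqref{eq:roughHJB}.
\end{proof}

\begin{remark}
The growth condition \eqref{eq:coercive} enters the proofs of Lemma~\ref{lem:restrict} and of \eqref{eq:lipschitz} only through \eqref{eq:hf}. Both therefore remain true when the exponent $2(1+p)\delta$ is lowered to $\delta$. The factor $2(1+p)$ is the power of the variation of $\gamma$ in the bound on the rough integral in \cite[Lemma~3.1]{AC}, which Allan and Cohen did not expect to be sharp. In Proposition~\ref{prop:growth} the total variation appears to the first power.
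\end{remark}

\end{document}
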